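\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Blaschke valuations in several variables]{Blaschke Valuations in Several Variables and a Characterization of Mixed Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuous, translation invariant functions of several convex bodies that are valuations in each argument. For any number of bodies, those that transform like volume under $GL(n)$ are exactly the linear combinations of mixed volumes of the bodies and their reflections. For three bodies and $n\geq3$, all such functions invariant under volume preserving linear maps are determined without a homogeneity assumption. For four bodies they form a space of infinite dimension. As consequences, we classify Blaschke valuations in several variables and characterize Lutwak's mixed bodies, the mixed projection bodies of two convex bodies, the Alesker product and the Bernig--Fu convolution.
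\end{abstract}

\subjclass[2020]{52B45, 52A39}
\keywords{valuation, mixed volume, Blaschke valuation, mixed body, mixed projection body}
\maketitle

\section{Introduction}

A map $Z$ from a family of convex bodies in $\R^n$ to an Abelian semigroup is a \emph{valuation} if
\begin{equation}\label{val}
Z(K\cup L)+Z(K\cap L)=Z(K)+Z(L)
\end{equation}
whenever all four sets belong to the family. Blaschke showed that the continuous real valuations invariant under translations and $SL(n)$ are spanned by volume and the constants. Hadwiger \cite{Had} found that invariance under rigid motions leads to the intrinsic volumes. Later affine classifications include \cite{HP,LR}.

Ludwig \cite{Lud02,Lud05} took the sum in \eqref{val} to be Minkowski addition and characterized, among others, the projection body operator. Haberl \cite{Hab} treated Blaschke addition and arrived at the curvature image and the Blaschke symmetral. Li, Yuan and Leng \cite{LYL} then characterized the $L_p$-curvature image by means of $L_p$-Blaschke addition.

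All these theorems concern functions of one body. Yet mixed volumes, mixed area measures, mixed bodies \cite{Lut86} and mixed projection bodies \cite{Lut85} depend on several bodies and are valuations in each of them. Less is known about their characterization. Ludwig \cite{Lud07} announced an affine characterization of $V(K,\dots,K,L)$ as a valuation in two variables, and characterized the Holmes--Thompson area in this way \cite{Lud10}. Alesker, Bernig and Schuster \cite{ABS} studied rigid motion invariant valuations in two variables. Other axioms were used by Milman and Schneider \cite{MS}, who characterized mixed volumes of centrally symmetric bodies by additivity, monotonicity and a vanishing condition, and by Gardner, Parapatits and Schuster \cite{GPS} for Blaschke addition.

Here we show that the valuation property and affine invariance suffice. No symmetry of the bodies, monotonicity or Minkowski additivity is assumed. In contrast to \cite{Hab,LYL}, we do assume translation invariance.

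Let $\K^n$ be the space of nonempty compact convex sets in $\R^n$. We write $\K^n_n$ for its $n$-dimensional members and $\K^n_c$ for its origin-symmetric members. The translation classes of bodies in $\K^n_n$ form a semigroup $\langle[\K^n_n],\#\rangle$ under Blaschke addition, which adds surface area measures.

An \emph{$m$-valuation} is a map of $\bK=(K_1,\dots,K_m)$ that is a valuation in each argument. It is \emph{translation invariant} if it does not change when the $K_a$ are translated independently. For $\phi\in GL(n)$ and $\e\in\{\pm1\}^m$, put $\phi\bK=(\phi K_1,\dots,\phi K_m)$ and $\e\bK=(\e_1K_1,\dots,\e_mK_m)$. A body valued map is \emph{covariant} under a group if $Z(\phi\bK)=\phi Z(\bK)$ for all $\phi$ in the group, and \emph{contravariant} if $Z(\phi\bK)=\phi^{-t}Z(\bK)$. Let $SL^\pm(n)=\{\phi:|\det\phi|=1\}$.

For $\bi\in\{0,\dots,n\}^m$ put $|\bi|=i_1+\dots+i_m$. We abbreviate mixed volumes and mixed area measures by
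\begin{align*}
V_\bi(\bK)&=V(K_1[i_1],\dots,K_m[i_m]), & |\bi|&=n,\\
S_\bj(\bK,\cdot)&=S(K_1[j_1],\dots,K_m[j_m],\cdot), & |\bj|&=n-1.
\end{align*}
With $V_N$ denoting volume in $\R^N$, let
\[
\Psi(\bK)=V_{(m-1)n}\big(\{(x_1-x_m,\dots,x_{m-1}-x_m):x_a\in K_a\}\big).
\]
This is the measure of the set of relative translations for which the bodies have a common point. For $|\bi|=(m-1)n$, let $\Psi_\bi(\bK)$ be the coefficient of $t_1^{i_1}\cdots t_m^{i_m}$ in $\Psi(t_1K_1,\dots,t_mK_m)$. The $\Psi_\bi$ are mixed functionals of translative integral geometry \cite[Section 6.4]{SW}.

The central results are the next two theorems.

\begin{thm}\label{A}
Let $n,m\geq2$, and let $\mu:(\K^n)^m\to\R$ be a continuous, translation invariant $m$-valuation.
\begin{itemize}
\item[(i)] We have $\mu(\phi\bK)=|\det\phi|\,\mu(\bK)$ for all $\bK$ and all $\phi\in GL(n)$ if and only if $\mu$ is a linear combination of the mixed volumes $V_\bi(\e\bK)$.
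\item[(ii)] We have $\mu(\phi\bK)=|\det\phi|^{m-1}\mu(\bK)$ for all $\bK$ and all $\phi\in GL(n)$ if and only if $\mu$ is a linear combination of the functionals $\Psi_\bi(\e\bK)$.
\end{itemize}
\end{thm}

\begin{thm}\label{B}
Let $n\geq3$. A function $\mu:(\K^n)^3\to\R$ is a continuous, translation invariant, $SL^\pm(n)$ invariant $3$-valuation if and only if it is a linear combination of
\[
1,\qquad V_\bi(\e\bK),\qquad \Psi_\bi(\e\bK),\qquad V(K_1)V(K_2)V(K_3).
\]
\end{thm}

For $m=2$, Theorem \ref{A} can also be deduced from Alesker's irreducibility theorem and Poincar\'e duality \cite{A01,A04} by Schur's lemma. That argument does not reach three or more bodies.

Lutwak's mixed body of $K_1,\dots,K_{n-1}$ is the body with surface area measure $S(K_1,\dots,K_{n-1},\cdot)$. The next theorem says that Blaschke combinations of mixed bodies exhaust the covariant Blaschke valuations.

\begin{thm}\label{C}
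{\rm(i)} Let $n\geq2$ and $m\geq1$. A map $Z:(\K^n_n)^m\to\langle[\K^n_n],\#\rangle$ is a continuous, translation invariant, $GL(n)$ covariant $m$-valuation if and only if
\begin{equation}\label{C1}
S(Z(\bK),\cdot)=\sum_{\bj,\e}c_{\bj,\e}\,S_\bj(\e\bK,\cdot)
\end{equation}
with nonnegative constants, not all zero.

{\rm(ii)} Let $n\geq3$. A map $Z:(\K^n_n)^2\to\langle[\K^n_n],\#\rangle$ is a continuous, translation invariant, $SL^\pm(n)$ covariant $2$-valuation if and only if
\begin{equation}\label{C2}
\begin{split}
S(Z(K,L),\cdot)={}&\sum_{\bj,\e}c_{\bj,\e}\,S_\bj(\e_1K,\e_2L,\cdot)\\
&+\sum_{\delta=\pm1}\big(a_\delta V(L)S(\delta K,\cdot)+b_\delta V(K)S(\delta L,\cdot)\big)
\end{split}
\end{equation}
with nonnegative constants, not all zero.
\end{thm}

The mixed projection body $\Pi_\bj(\bK)$ has the support function $x\mapsto\frac12\int|x\cdot v|\,dS_\bj(\bK,v)$. For a single body this gives the projection body $\Pi K$.

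\begin{thm}\label{D}
Let $n\geq3$. A map $Z:(\K^n)^2\to\langle\K^n_c,+\rangle$ is a continuous, translation invariant, $SL^\pm(n)$ contravariant $2$-valuation if and only if
\[
Z(K,L)=\sum_{|\bj|=n-1}\ \sum_{\delta=\pm1}c_{\bj,\delta}\,\Pi_\bj(K,\delta L)+aV(L)\,\Pi K+bV(K)\,\Pi L
\]
with nonnegative constants.
\end{thm}

For $n\geq4$, the group $SL^\pm(n)$ may be replaced by $SL(n)$ in Theorems \ref{B}, \ref{C}(ii) and \ref{D}. Examples show that Theorem \ref{B} fails for $n=2$ and for the group $SL(3)$, and that no finite list exists for four bodies. For $m\geq4$ we do not obtain a complete classification without homogeneity. In particular, the total degrees $2n,\dots,(m-2)n$ are left open.

Section 2 lists the results that we quote. Section 3 shows that the operators above have the stated properties. In Section 4, an invariant $m$-valuation is turned into an equivariant distribution on $m$-tuples of normal vectors. Counting boxes in a Young diagram limits the support of this distribution, and Theorems \ref{A} and \ref{B} follow. This analysis of invariant distributions goes back to Bruhat \cite{Bru}, and was applied to valuations by Alesker, Bernig and Faifman \cite{AF,BFa}. Section 5 contains the proofs of Theorems \ref{C} and \ref{D}, and shows that Theorem \ref{C}(i) has no nontrivial $L_p$ analogue.

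\section{Preliminaries}

We refer to \cite{Sch} for convex bodies. Let $e_1,\dots,e_n$ be the standard basis, $B$ the unit ball and $h_K$ the support function of $K$. Let $\K^n_+$ be the class of bodies with smooth boundary of positive curvature, and $GL^+$ the group of linear maps with positive determinant.

Let $\Val$ be the Banach space of continuous, translation invariant, complex valuations on $\K^n$, with $\|\mu\|=\sup_{K\subset B}|\mu(K)|$. Let $\Val_i$ be its $i$-homogeneous part. The group $GL(n)$ acts by $\mu\mapsto\mu\circ\phi^{-1}$, and the smooth vectors of $\Val_i$ form a Fr\'echet space $\Val_i^\infty$. We use the following facts.

\begin{itemize}
\item[(V1)] (McMullen \cite{McM}, Hadwiger \cite{Had}) $\Val=\bigoplus_{i=0}^n\Val_i$. The space $\Val_0$ consists of the constants, and $\Val_n$ is spanned by $V$. For $\mu\in\Val$, the function $\mu(K+tL)$ is a polynomial in $t\geq0$ of degree at most $n$.
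\item[(V2)] (Alesker \cite{A01}) The valuations $V(\,\cdot\,[i],K[n-i])$, $K\in\K^n$, span a dense subspace of $\Val_i$.
\item[(V3)] (Alesker \cite{A04}, Knoerr \cite{Kn}) For $i\geq1$ there is a continuous linear map $\Theta:C^\infty((S^{n-1})^i)\to\Val^\infty_{n-i}$ with
\[
\Theta(h_{L_1}\otimes\dots\otimes h_{L_i})=V(L_1,\dots,L_i,\,\cdot\,[n-i]),\qquad L_a\in\K^n_+.
\]
Every element of $\Val^\infty_{n-i}$ is a finite linear combination of these mixed volumes.
\item[(V4)] (Alesker \cite{A04}, Bernig and Fu \cite{BFu}) Smooth valuations carry a continuous product and a continuous convolution. For $L_a\in\K^n_+$, the product of the valuations $V(\cdot+L_a)$ is $K\mapsto V_{mn}(\Delta K+L_1\times\dots\times L_m)$, where $\Delta$ is the diagonal embedding. Their convolution is $V(\cdot+L_1+\dots+L_m)$.
\end{itemize}

Let $\A_i$ be the space $\Val^\infty_{n-i}$ with the twisted action $(\phi\alpha)(K)=|\det\phi|\,\alpha(\phi^{-1}K)$. For $L\in\K^n_+$ put
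\[
[L]_i=V(L[i],\,\cdot\,[n-i])\in\A_i.
\]
Then $\phi[L]_i=[\phi L]_i$. By (V3) and polarization, the elements $[L]_i$ span $\A_i$.

\begin{itemize}
\item[(V5)] (Alesker \cite{A11}) There are topological isomorphisms $\mathbb F:\A_i\to\A_{n-i}$ that take products to convolutions and satisfy $\mathbb F(\phi\alpha)=|\det\phi|\,\phi^{-t}\mathbb F\alpha$ for all $\phi\in GL(n)$.
\end{itemize}

Next, let $W$ be a real vector space of dimension $w\geq1$. All modules are complexified. A polynomial $GL(W)$-module is a direct sum of Schur modules $\Sc_\lambda W$, where $\lambda$ is a partition with at most $w$ parts \cite{FH}. These remain irreducible and pairwise inequivalent under $GL^+(W)$. Those of dimension one are the characters $\det^c$ with $c\in\{0,1,\dots\}$. We write $(c^j)$ for the partition with $j$ parts equal to $c$.

\begin{itemize}
\item[(R1)] $\Sc_\lambda W\otimes\Sc_\nu W$ contains $\det^c$ if and only if $\lambda_s+\nu_{w+1-s}=c$ for $s=1,\dots,w$, and then it contains it once.
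\item[(R2)] $\Sym(W^k)=\bigoplus_\nu\Sc_\nu W\otimes\Sc_\nu\mathbb C^k$, where $\nu$ has at most $\min(k,w)$ parts. For $\nu=(c^k)$ the second factor has dimension one.
\item[(R3)] If $j=j_1+\dots+j_m\leq w$, then $\bigotimes_a\Sc_{(2^{j_a})}W$ contains $\Sc_{(2^j)}W$ exactly once.
\end{itemize}

Here (R1) is Schur's lemma and (R2) is Cauchy's formula. For (R3), recall that Littlewood--Richardson coefficients do not change when all diagrams are transposed. The claim then becomes the identity $\bigotimes_a\det^{j_a}=\det^j$ for $GL(2)$.

For a subspace $H\subset\R^n$, let $F_j(H)\subset\Lambda^jH\otimes\Lambda^jH$ be the span of the tensors $e\otimes e$ with $e$ a decomposable $j$-vector. It is generated by a highest weight vector, so $F_j(H)\cong\Sc_{(2^j)}H$. It is also the span of the exterior powers $\Lambda^jQ$ of the positive definite symmetric tensors $Q\in H\otimes H$, as one sees by diagonalizing $Q$.

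\section{Mixed volumes and mixed bodies}

We first verify the easy implications.

\begin{thm}\label{easy}
The functionals and operators listed in Theorems \ref{A}--\ref{D} have the properties stated there.
\end{thm}

\begin{proof}
Let $A:\R^n\to\R^N$ be linear and $C\in\K^N$. The map $K\mapsto AK+C$ respects the union and the intersection of two bodies whose union is convex. Hence, for $z_1,\dots,z_m\in\R^d$, the function
\begin{equation}\label{basic}
\bK\mapsto V_{dn}(z_1\otimes K_1+\dots+z_m\otimes K_m)
\end{equation}
is a continuous, translation invariant $m$-valuation. Under $\phi$ it is multiplied by $|\det\phi|^d$. The same holds for its homogeneous parts, which include $V_\bi$ and $\Psi_\bi$.

Since $\int h_M\,dS_\bj(\bK,\cdot)=nV_{(\bj,1)}(\bK,M)$, the measures $S_\bj$ are weakly continuous $m$-valuations. Taking a segment for $M$ gives the assertion for Theorem \ref{D}.

For $n$-dimensional bodies, the measures on the right of \eqref{C1} and \eqref{C2} have centroid zero and are not concentrated on a great subsphere. By Minkowski's theorem, each determines a unique class $Z(\bK)$, and this class depends continuously on the measure. For $\phi$ in the group in question and every $M$,
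\[
V(Z(\phi\bK)[n-1],\phi M)=|\det\phi|\,V(Z(\bK)[n-1],M).
\]
Therefore $Z(\phi\bK)=\phi Z(\bK)$.
\end{proof}

The following lemma separates the mixed area measures from one another.

\begin{lem}\label{atoms}
Let $|\bj|=n-1$, $\delta\in\{\pm1\}^m$ and $v\in S^{n-1}$. There is an $m$-tuple $\mathbf P$ of polytopes such that $S_\bk(\e\mathbf P,\{v\})>0$ if and only if $\bk=\bj$ and $\e_a=\delta_a$ for all $a$ with $j_a>0$.
\end{lem}

\begin{proof}
Write $v^\perp=E_1\oplus\dots\oplus E_m$ with $\dim E_a=j_a$. Let $Q_a\subset E_a$ be a $j_a$-dimensional cube, and put $P_a=\delta_a\operatorname{conv}(Q_a\cup\{-v\})$. The face of $\e_aP_a$ with outer normal $v$ is $Q_a$ if $\e_a=\delta_a$, and a point otherwise. The mass $S_\bk(\e\mathbf P,\{v\})$ is the $(n-1)$-dimensional mixed volume of these faces with multiplicities $k_a$. It is positive exactly when the $a$th face has dimension at least $k_a$ for every $a$.
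\end{proof}

\begin{lem}\label{indep}
Let $|\bi|=n$ and $i_a\geq1$ for all $a$. The $2^{m-1}$ functions $V_\bi(\e\bK)$ with $\e_1=1$ are linearly independent.
\end{lem}

\begin{proof}
In a linear relation, replace $K_1$ by $K_1+tM$ and take the coefficient of $t$. As $M$ is arbitrary, the same relation holds among the measures $S_\bj(\e\bK,\cdot)$ with $\bj=(i_1-1,i_2,\dots,i_m)$. By Lemma \ref{atoms}, all its coefficients vanish.
\end{proof}

\section{Real valued valuations in several variables}

Apply (V1) to each argument in turn. A continuous, translation invariant $m$-valuation then splits into $m$-valuations of \emph{multidegree} $\bi$, that is, homogeneous of degree $i_a$ in $K_a$. These components inherit any invariance under linear maps, so they can be treated separately.

\subsection{From valuations to distributions}

\begin{lem}\label{forms}
Let $\mu$ be a continuous, translation invariant, complex $m$-valuation of multidegree $\bi$. There is a unique continuous $m$-linear form $T_\mu$ on $\A_{i_1}\times\dots\times\A_{i_m}$ with
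\[
T_\mu([K_1]_{i_1},\dots,[K_m]_{i_m})=\mu(\bK),\qquad K_a\in\K^n_+.
\]
Moreover $|T_\mu(\alpha_1,\dots,\alpha_m)|\leq\|\mu\|\prod_aq_{i_a}(\alpha_a)$, where $\|\mu\|=\sup_{K_a\subset B}|\mu(\bK)|$ and the $q_i$ are continuous seminorms independent of $\mu$.
\end{lem}

\begin{proof}
Let $m=1$. For $\alpha=\sum_sc_s[L_s]_i$ put $T_\mu(\alpha)=\sum_sc_s\mu(L_s)$. If $\mu=V(\,\cdot\,[i],K[n-i])$, this number is $\alpha(K)$. By (V2), it is therefore independent of the representation of $\alpha$ for every $\mu\in\Val_i$.

The seminorm $q_i(\alpha)=\sup_{\|\mu\|\leq1}|T_\mu(\alpha)|$ is finite. By (V2), the supremum may be taken over linear combinations of mixed volumes, and for these $T_\mu$ is continuous. So $q_i$ is a lower semicontinuous seminorm on a Fr\'echet space, and hence it is continuous.

For general $m$, the function $(K_2,\dots,K_m)\mapsto T_{\mu(\cdot,K_2,\dots,K_m)}(\alpha_1)$ is a continuous, translation invariant $(m-1)$-valuation of norm at most $\|\mu\|q_{i_1}(\alpha_1)$. Induction completes the proof.
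\end{proof}

Since $\K^n_+$ is dense in $\K^n$, the form $T_\mu$ determines $\mu$.

Let $\mathcal F_j$ be the vector bundle over $\R^n\setminus\{0\}$ with fiber $F_j(\xi^\perp)$ at $\xi$. The group $GL(n)$ acts on its sections by
\begin{equation}\label{action}
(\phi s)(\xi)=\phi\,s(\phi^t\xi).
\end{equation}
For $1\leq i\leq n-1$, let $\Gamma_i$ be the space of smooth sections of $\mathcal F_{i-1}$ that are positively homogeneous of degree $2-i$. Thus $\Gamma_1$ consists of the smooth $1$-homogeneous functions, and it is spanned by the $h_M$ with $M\in\K^n_+$. The use of ellipsoids in the next proof is due to Knoerr and, independently, van Handel (see \cite{Kn}).

\begin{lem}\label{pi}
There is a continuous, surjective, $GL(n)$ equivariant linear map $\pi:\Gamma_i\to\A_i$ such that, for $f\in\Gamma_1$ and $L\in\K^n_+$,
\begin{equation}\label{pidef}
\pi(f\,\Lambda^{i-1}\nabla^2h_L)(K)=\frac1n\int_{S^{n-1}}f\,dS(L[i-1],K[n-i],\cdot).
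\end{equation}
\end{lem}

\begin{proof}
Every positive definite tensor on $\xi^\perp$ equals $\nabla^2h_C(\xi)$ for some ellipsoid $C$. By compactness of the sphere, there are finitely many ellipsoids $C_l$ such that the sections $\Lambda^{i-1}\nabla^2h_{C_l}$ span every fiber. A splitting of the resulting bundle surjection writes each $s\in\Gamma_i$ as $\sum_lf_l\,\Lambda^{i-1}\nabla^2h_{C_l}$, with $f_l\in\Gamma_1$ depending linearly and continuously on $s$. Put
\[
\pi(s)=\sum_l\Theta(f_l\otimes h_{C_l}\otimes\dots\otimes h_{C_l}).
\]
For $K,L\in\K^n_+$, the density of $S(L[i-1],K[n-i],\cdot)$ at $v$ is a mixed discriminant. By Laplace expansion, it is a linear function of $\Lambda^{i-1}\nabla^2h_L(v)$ with coefficients depending only on $K$ and $v$. This proves \eqref{pidef} for $K\in\K^n_+$, and continuity gives it for all $K$.

The sections $h_M\Lambda^{i-1}\nabla^2h_L$ span $\Gamma_i$, and $\phi$ acts on them by replacing $M,L$ with $\phi M,\phi L$. So $\pi$ is equivariant. Its image contains every $[L]_i$.
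\end{proof}

For a compactly supported section $s$ of $\mathcal F_{i-1}$, put $Rs(\xi)=\int_0^\infty t^{i-3}s(t\xi)\,dt$. The map $R$ is continuous, equivariant and onto $\Gamma_i$.

Let $X=(\R^n\setminus\{0\})^m$, and let $\mathcal F_\bj$ be the bundle over $X$ with fiber $\bigotimes_aF_{j_a}(\xi_a^\perp)$. Let $d\in\R$. A \emph{distribution of type $\bj$ and weight $d$} is a continuous linear functional $\omega$ on $C_c^\infty(X,\mathcal F_\bj)$ such that
\begin{equation}\label{weight}
\omega(\phi s)=|\det\phi|^d\,\omega(s),\qquad\phi\in GL^+(n).
\end{equation}
Here $\phi$ acts as in \eqref{action} on all variables at once. Using Lebesgue measure, we regard $\omega$ as a generalized section of the dual bundle. Then \eqref{weight} reads
\begin{equation}\label{pointwise}
\langle\omega(\phi^{-t}\xi),\phi f\rangle=|\det\phi|^{d+m}\langle\omega(\xi),f\rangle,\qquad f\in(\mathcal F_\bj)_\xi.
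\end{equation}
The \emph{rank} of $\omega\neq0$ is the largest rank of a tuple $(\xi_1,\dots,\xi_m)$ in its support.

Suppose that $1\leq i_a\leq n-1$ for all $a$, and that $T$ is a continuous, $SL(n)$ invariant $m$-linear form on $\prod_a\A_{i_a}$. By the Schwartz kernel theorem,
\[
\omega_T(s_1\otimes\dots\otimes s_m)=T(\pi Rs_1,\dots,\pi Rs_m)
\]
defines a distribution $\omega_T$, and it determines $T$. Its type is $(i_1-1,\dots,i_m-1)$. The dilation by $t>0$ acts on $\A_i$ as $t^i$, so its weight is $|\bi|/n$. If $T$ is $SL^\pm(n)$ invariant, then \eqref{weight} and \eqref{pointwise} hold on all of $GL(n)$. Finally, the definition of $R$ shows that
\begin{equation}\label{homog}
\omega_T\text{ is positively homogeneous of degree $i_a-2-n$ in $\xi_a$.}
\end{equation}

\subsection{The rank of an equivariant distribution}

The following inequality is the main tool.

\begin{lem}\label{key}
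Let $m\leq n$. If $\omega\neq0$ has type $\bj$, weight $d$ and rank $r<n$, then $d+r$ is a nonnegative integer and
\begin{equation}\label{boxes}
(d+r)(n-m)\leq2|\bj|.
\end{equation}
\end{lem}

\begin{proof}
After renumbering the variables, the support of $\omega$ meets the open set $\Omega$ on which $\xi_1,\dots,\xi_r$ are linearly independent. Let
\[
Y=\{\xi\in X:\xi_1=e_1,\dots,\xi_r=e_r\}.
\]
Since $r<n$, the map $GL^+(n)\times Y\to\Omega$, $(\phi,\xi)\mapsto\phi^{-t}\xi$, is a surjective submersion. By \eqref{pointwise}, the pull-back of $\omega$, divided by $(\det\phi)^{d+m}$, is independent of $\phi$. Hence $\omega$ has a restriction $\omega_Y$ to $Y$. It determines $\omega|_\Omega$, and its support is $Y\cap\operatorname{supp}\omega$. In particular $\omega_Y\neq0$. If $\phi^t$ fixes $e_1,\dots,e_r$, it acts on $Y$ with Jacobian $|\det\phi|^{m-r}$. So \eqref{pointwise} gives
\begin{equation}\label{slice}
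\omega_Y(\phi s)=|\det\phi|^{d+r}\,\omega_Y(s).
\end{equation}

Let $U=\operatorname{span}(e_1,\dots,e_r)$ and $W=U^\perp$. Write $\xi_a=\eta_a+\zeta_a$ with $\eta_a\in U$ and $\zeta_a\in W$. Since $r$ is the largest rank, $\omega_Y$ is supported on $\{\zeta=0\}$.

Let $GL(W)$ act trivially on $U$. For $\eta_a\neq0$, the projection along $\eta_a$ maps $\xi_a^\perp$ isomorphically onto $\eta_a^\perp=W\oplus(U\cap\eta_a^\perp)$, and it commutes with $GL(W)$. Choose frames of the spaces $U\cap\eta_a^\perp$, locally in $\eta$. This trivializes $\mathcal F_\bj$ with fiber
\[
F=\bigotimes_{a=1}^mF_{j_a}(W\oplus\R^{r-1}),
\]
and $\phi\in GL(W)$ acts by $(\phi s)(\eta,\zeta)=\phi\,s(\eta,\phi^t\zeta)$.

Locally, $\omega_Y$ is a finite sum of distributions in $\eta$ times derivatives of the Dirac measure in $\zeta$ \cite[Theorem 2.3.5]{Ho}. So there is a test function $\chi(\eta)$ for which
\[
P\mapsto\omega_Y\big(\chi(\eta)P(\zeta)\big)
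\]
is a nonzero functional on the $F$-valued polynomials in $\zeta$. These polynomials form the polynomial $GL(W)$-module $F\otimes\Sym(W^{m-r})$. By \eqref{slice}, this module contains $\det^{d+r}$. Thus $d+r$ is a nonnegative integer.

By (R1), there are constituents $\Sc_\lambda W$ of $F$ and $\Sc_\nu W$ of $\Sym(W^{m-r})$ with $\lambda_s+\nu_{n-r+1-s}=d+r$ for all $s$. By (R2), $\nu$ has at most $m-r$ parts. Hence $\lambda_s=d+r$ for $s\leq n-m$. On the other hand, $\lambda$ has at most $2|\bj|$ boxes, because $F$ is a submodule of $(W\oplus\R^{r-1})^{\otimes2|\bj|}$. This proves \eqref{boxes}.
\end{proof}

\subsection{The classification}

Call an index $a$ \emph{essential} for $\bi$ if $1\leq i_a\leq n-1$. Let $G=SL^\pm(n)$. If there are fewer than $n$ essential indices, we also allow $G=SL(n)$. Let $\T_\bi$ be the space of continuous, $G$ invariant $m$-linear forms on $\prod_a\A_{i_a}$.

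The spaces $\A_0$ and $\A_n$ are trivial one-dimensional $G$-modules. Deleting the inessential indices therefore does not change $\T_\bi$. In the next two lemmas we assume that all indices are essential.

\begin{lem}\label{integer}
If $m\leq n$ and $\T_\bi\neq0$, then $n$ divides $|\bi|$.
\end{lem}

\begin{proof}
Let $0\neq T\in\T_\bi$, $\omega=\omega_T$ and $d=|\bi|/n$. If $\omega$ has rank less than $n$, apply Lemma \ref{key}.

Otherwise $m=n$ and $G=SL^\pm(n)$. The group $GL(n)$ is transitive on bases. So $\omega$ is smooth on the set of bases, and it is nonzero at $(e_1,\dots,e_n)$. The maps $\phi_t=\operatorname{diag}(t,1,\dots,1)$ preserve each $e_a^\perp$, and they act diagonally on the fiber with integer exponents. Choose $f$ with $\phi_tf=t^lf$ and $\langle\omega(e_1,\dots,e_n),f\rangle\neq0$. Then \eqref{pointwise} and \eqref{homog} give $l+n+2-i_1=d+n$. So $d$ is an integer.
\end{proof}

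\begin{lem}\label{upper}
If $|\bi|=n$, then $\dim\T_\bi\leq2^{m-1}$.
\end{lem}

\begin{proof}
Note that $2\leq m\leq n$. Applying $-I$ to the $a$th argument is an involution of $\T_\bi$, which corresponds to $\xi_a\mapsto-\xi_a$. So $\T_\bi$ is the direct sum of $2^{m-1}$ subspaces, in each of which the arguments $2,\dots,m$ have prescribed parities. We show that each of these subspaces has dimension at most one. Let $T\neq0$ belong to one of them, and put $\omega=\omega_T$. Then $\omega$ has weight $1$ and $|\bj|=n-m$. We keep the notation of the proof of Lemma \ref{key}.

\emph{Step 1: If $\omega$ has rank one, it is unique up to a factor.} In this case $\Omega=X$ and $W=e_1^\perp$. On the support of $\omega_Y$, every $\xi_a$ is a multiple of $e_1$. By the parities and \eqref{homog}, $\omega$ is determined by its restriction $\omega_0$ to
\[
\{(e_1,e_1+\zeta_2,\dots,e_1+\zeta_m):\zeta_a\in W\}.
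\]
This restriction is supported at $\zeta=0$ and satisfies \eqref{slice} for $\phi\in GL^+(W)$. So it is given by a homomorphism
\[
\bigotimes_aF_{j_a}(W)\otimes\Sym(W^{m-1})\to{\det}^2.
\]
A pair $\lambda,\nu$ that contributes has $\lambda_1=\dots=\lambda_{n-m}=2$, and $\lambda$ has exactly $2(n-m)$ boxes. Hence $\lambda=(2^{n-m})$ and $\nu=(2^{m-1})$. By (R1)--(R3), the space of such homomorphisms has dimension one.

\emph{Step 2: The case $m<n$.} Inequality \eqref{boxes} reads $(1+r)(n-m)\leq2(n-m)$. So $r=1$, and Step 1 applies.

From now on $m=n$ and $G=SL^\pm(n)$. All $i_a$ equal $1$, so $\omega$ is a scalar distribution. Since $-I\in G$, the form $T$ has a definite parity in its first argument as well.

\emph{Step 3: The case where $T$ is odd in some argument.} We show that $r=1$. On the set of bases, \eqref{pointwise} gives $\omega=c|\det(\xi_1,\dots,\xi_n)|^{-n-1}$. This function is even in every variable, so $c=0$ and $r<n$.

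Suppose that $2\leq r<n$, and renumber as in Lemma \ref{key}. By (R2), the character $\det^{r+1}$ occurs once in $\Sym(W^{n-r})$. Hence $\omega_Y=\rho\otimes D$, where $\rho\neq0$ is a distribution on $(U\setminus\{0\})^{n-r}$ and
\[
D(P)=\big(\det(\partial/\partial\zeta)^{r+1}P\big)(0).
\]
Applying \eqref{slice} to a reflection of $W$ shows that $r+1$ is even.

Now apply \eqref{slice} to the shears $\phi^t\xi=\xi+\tau(\xi\cdot e_n)v$ with $v\in U$, and differentiate at $\tau=0$. For all $\chi$ and $P$ we get
\[
\sum_{a>r}\rho(v\cdot\nabla_{\eta_a}\chi)\,D\big((\zeta_a\cdot e_n)P\big)=0.
\]
Fix $b>r$ and a permutation $\sigma$ of $\{r+1,\dots,n\}$ with $\sigma(b)=n$. Choose $P$ so that $(\zeta_b\cdot e_n)P=\prod_{a>r}(\zeta_a\cdot e_{\sigma(a)})^{r+1}$. Then $D((\zeta_b\cdot e_n)P)\neq0$. For $a\neq b$, the monomial $(\zeta_a\cdot e_n)P$ has degree $r$ in $\zeta_b$, so $D$ annihilates it. Thus all first derivatives of $\rho$ vanish. The domain of $\rho$ is connected because $r\geq2$, so $\rho$ is a nonzero constant.

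It follows that $\omega_Y$ is even in each of the last $n-r$ variables. Hence $\omega$ is odd in none of them. It also follows that the support of $\omega$ contains a tuple of rank $r$ in which any $r$ vectors are independent. We may therefore repeat the argument with any given variable among the last $n-r$. So $\omega$ is odd in no variable, a contradiction. Thus $r=1$, and Step 1 applies.

\emph{Step 4: The case where $T$ is even in every argument.} For $g\in C_c^\infty(\R^n\setminus\{0\})$ put
\begin{equation}\label{cos}
Cg(\xi)=\int_{\R^n}|\xi\cdot x|\,g(x)\,dx.
\end{equation}
The cosine transform is a topological automorphism of the space of even smooth functions on $S^{n-1}$ (see \cite[Section 3.5]{Sch}). So $C$ maps continuously onto the even part of $\Gamma_1$. Hence $T$ is determined by the distribution
\[
\omega'(g_1\otimes\dots\otimes g_n)=T(\pi Cg_1,\dots,\pi Cg_n).
\]
We have $C(g\circ\phi^{-1})=|\det\phi|\,\phi(Cg)$. Therefore $\omega'$ satisfies \eqref{weight} on all of $GL(n)$, with $d=-n-1$. On the set of bases it equals $c|\det(x_1,\dots,x_n)|$ for some $c$. If $\omega'-c|\det|$ were nonzero, it would have weight $-n-1$ and rank $r<n$. Then $d+r<0$, contrary to Lemma \ref{key}. So $\omega'=c|\det|$.
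\end{proof}

\begin{thm}\label{class}
Let $n\geq2$ and $\bi\in\{0,\dots,n\}^m$.
\begin{itemize}
\item[(a)] If there are at most $n$ essential indices and $\T_\bi\neq0$, then $n$ divides $|\bi|$.
\item[(b)] If $|\bi|=n$, then $\T_\bi$ is spanned by the forms $T_\mu$ with $\mu(\bK)=V_\bi(\e\bK)$.
\item[(c)] If $|\bi|=(m-1)n$, then $\T_\bi$ is spanned by the forms $T_\mu$ with $\mu(\bK)=\Psi_\bi(\e\bK)$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is Lemma \ref{integer}. Part (b) is trivial if some $i_a$ equals $n$. Otherwise delete the indices with $i_a=0$ and combine Lemmas \ref{indep} and \ref{upper}.

For (c), put $k_a=n-i_a$, so that $|\bk|=n$. By (V5), composition with $\mathbb F$ in every argument is an isomorphism $\T_\bk\to\T_\bi$. It commutes with the action of $-I$ on each argument. The coefficient of $t^n$ in $V_{mn}(t\Delta K+K_1\times\dots\times K_m)$ is $V(K)\Psi(\bK)$. Comparing homogeneous parts in (V4) now gives
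\begin{align*}
[K_1]_{i_1}\cdots[K_m]_{i_m}&=c\,\Psi_\bi(\bK)\,V,\\
[K_1]_{k_1}*\dots*[K_m]_{k_m}&=c'\,V_\bk(\bK),
\end{align*}
with positive constants $c,c'$. Since $\mathbb F$ takes products to convolutions, the isomorphism sends $T_{V_\bk}$ to a nonzero multiple of $T_{\Psi_\bi}$. So (c) follows from (b).
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Theorem \ref{easy}, only necessity remains. We may assume that $\mu\neq0$ has multidegree $\bi$. Then $T_\mu\in\T_\bi$. In Theorem \ref{A}, dilations show that $|\bi|=n$ or $|\bi|=(m-1)n$, and Theorem \ref{class}(b) or (c) applies. In Theorem \ref{B}, part (a) gives $|\bi|\in\{0,n,2n,3n\}$. The two extreme cases follow from (V1), and the other two from (b) and (c). Taking real parts gives real coefficients. For three bodies and $n\geq4$, the choice $G=SL(n)$ is allowed.
\end{proof}

Theorem \ref{class} also determines the equivariant bilinear operations on smooth valuations. Put $\alpha^\delta(K)=\alpha(\delta K)$ for $\delta=\pm1$.

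\begin{cor}\label{ops}
Let $n\geq3$ and $1\leq j,k,l\leq n-1$. Let $Q:\Val^\infty_k\times\Val^\infty_l\to\Val_j$ be a nonzero continuous bilinear map that commutes with $SL^\pm(n)$. Then either $j=k+l$ and $Q$ is a linear combination of the products $\alpha^{\e_1}\cdot\beta^{\e_2}$, or $j=k+l-n$ and $Q$ is a linear combination of the convolutions $\alpha^{\e_1}*\beta^{\e_2}$.
\end{cor}

\begin{proof}
By Lemma \ref{forms}, $(\alpha,\beta,\gamma)\mapsto T_{Q(\alpha,\beta)}(\gamma)$ is a nonzero element of $\T_{(n-k,n-l,j)}$, and it determines $Q$. By Theorem \ref{class}(a), the number $2n-k-l+j$ is $n$ or $2n$. By (V4), the convolution gives a nonzero multiple of the form attached to $V_\bi$, and the product gives a nonzero multiple of the form attached to $\Psi_\bi(K_1,K_2,-K_3)$. Reflecting all three bodies changes neither functional. Now apply Theorem \ref{class}(b) and (c).
\end{proof}

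\subsection{The limits of Theorem \ref{B}}

\emph{Four bodies.} For $t\in\R$ let
\[
\Phi_t(\bK)=V_{2n}\big(\{(x_1+x_3+x_4,\ x_2+x_3+tx_4):x_a\in K_a\}\big).
\]
This has the form \eqref{basic}. Let $Q=\sum_{s\geq3}[0,e_s]$. For
\[
\bK=\big([0,e_1]+Q,\ [0,e_2]+Q,\ [0,e_1+e_2],\ [0,e_1+\tau e_2]\big)
\]
we get $\Phi_t(\bK)=|t-\tau|$. So the $\Phi_t$ are linearly independent.

\emph{The plane.} Integrate
\[
|\det(v_1,v_2)\det(v_2,v_3)\det(v_3,v_1)|^{1/2}
\]
against $S(K_1,\cdot)\otimes S(K_2,\cdot)\otimes S(K_3,\cdot)$. The integrand is $1$-homogeneous in each variable. The result is therefore an $SL^\pm(2)$ invariant $3$-valuation, and its total degree $3$ is odd.

\emph{Reflections.} Let $f=\det\cdot\log|\det|$ on $(\R^3)^3$, with the value $0$ where $\det=0$. Let $\Xi(\bK)$ be the integral of $f$ against the product of the three surface area measures. Up to terms that are linear in some variable, $f$ is $1$-homogeneous in each variable. Such terms integrate to zero. So $\Xi$ is $SL(3)$ invariant and changes sign under reflections.

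Every signed measure with centroid zero is a difference of surface area measures. If $\Xi$ vanished identically, then taking a second difference in each of the three variables would annihilate $f$. However, differentiating Cayley's identity
\[
\det(\partial)^2{\det}^s=(s-1)s^2(s+1)^2(s+2)\,{\det}^{s-2}
\]
at $s=1$ gives $\det(\partial)^2f=12/\det$ where $\det>0$. So $\Xi\neq0$.

\section{Blaschke and Minkowski valuations}

Blaschke valuations are given only on $n$-dimensional bodies, so we begin with an extension lemma.

\begin{lem}\label{extend}
A continuous, translation invariant, complex $m$-valuation on $(\K^n_n)^m$ has a unique continuous extension to $(\K^n)^m$. The extension is a translation invariant $m$-valuation.
\end{lem}

\begin{proof}
Consider one argument. For $t>0$, the function $K\mapsto\mu(K+tB)$ belongs to $\Val$. By (V1), $\mu(K+tB)$ is therefore a polynomial in $t>0$ of degree at most $n$. Choose $c_1,\dots,c_{n+1}$ such that $P(0)=\sum_kc_kP(k)$ for all such polynomials $P$. Then $\sum_kc_k\mu(K+kB)$ is a continuous valuation on $\K^n$ that agrees with $\mu$ on $\K^n_n$. Apply this formula in every argument. Uniqueness follows from density.
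\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $Z$ have the stated properties, and put
\[
\mu(\bK,M)=V(Z(\bK)[n-1],M)=\frac1n\int_{S^{n-1}}h_M\,dS(Z(\bK),\cdot).
\]
By Lemma \ref{extend}, $\mu$ extends to a continuous, translation invariant $(m+1)$-valuation on $(\K^n)^{m+1}$. It has degree one in $M$.

In case (i), Theorem \ref{A}(i) shows that $\mu$ is a linear combination of the functions $V_{(\bj,1)}(\e\bK,M)$. This gives \eqref{C1} with real coefficients. Merge the terms that differ only in signs $\e_a$ with $j_a=0$, since their measures coincide. By continuity, the right side of \eqref{C1} is a nonnegative measure for every $\bK\in(\K^n)^m$. Lemma \ref{atoms} shows that each coefficient is nonnegative. They are not all zero because $Z(\bK)$ has interior points.

In case (ii) we use Theorem \ref{B}. The additional terms of degree one in $M$ have multidegree $(n,n-1,1)$ or $(n-1,n,1)$. The coefficient of $t^n$ in $\Psi(tK,L,M)$ is $V(K)V(L+(-M))$. Hence
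\[
\Psi_{(n,n-1,1)}(K,L,M)=nV(K)\,V(L[n-1],-M),
\]
and likewise with $K$ and $L$ interchanged. This gives \eqref{C2} with real coefficients.

The two sums in \eqref{C2} have total degrees $n-1$ and $2n-1$. Replace $(K,L)$ by $(tK,tL)$ and let $t\to0$ and $t\to\infty$. It follows that each sum is a nonnegative measure. The first is treated as in (i). In the second, let one body be a ball and the other a simplex. The atoms then show that $a_\delta,b_\delta\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $Z$ have the stated properties. For $g\in C_c^\infty(\R^n\setminus\{0\})$ put
\[
\mu_g(K,L)=\int_{\R^n}h_{Z(K,L)}(x)\,g(x)\,dx.
\]
Let $\bar g$ be the even part of the function $v\mapsto\int_0^\infty t^ng(tv)\,dt$ on $S^{n-1}$. Both $\mu_g$ and the function $Cg$ in \eqref{cos} depend only on $\bar g$. The kernel of $\pi:\Gamma_1\to\A_1$ consists of the linear functions. So $\bar g\mapsto\pi Cg$ is a continuous bijection from the even smooth functions onto the even part of $\A_1$. By the open mapping theorem, it is a topological isomorphism.

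Let $\mu_g^{ij}$ be the component of $\mu_g$ of multidegree $(i,j)$. Define
\[
T(\alpha,\beta,\pi Cg)=T_{\mu^{ij}_g}(\alpha,\beta),
\]
and let $T$ vanish when its third argument is odd. By Lemma \ref{forms}, $T$ is continuous. For $\phi\in SL^\pm(n)$ we have $\phi(Cg)=C(g\circ\phi^{-1})$ and $\mu_{g\circ\phi^{-1}}(\phi K,\phi L)=\mu_g(K,L)$. Hence $T\in\T_{(i,j,1)}$.

Apply Theorem \ref{class} and sum over $i,j$. We obtain $\mu_g(K,L)=\int Cg\,d\sigma(K,L)$, where $\sigma(K,L)$ has the form of the right side of \eqref{C2} with real coefficients. This holds for $K,L\in\K^n_+$, and by continuity for all $K,L$. Since $g$ is arbitrary,
\[
h_{Z(K,L)}=\sum_{\bj,\delta}c_{\bj,\delta}\,h_{\Pi_\bj(K,\delta L)}+\big(aV(L)\,h_{\Pi K}+bV(K)\,h_{\Pi L}\big)
\]
with real coefficients, where identical terms are merged.

By scaling as before, the sum and the bracket are both support functions. For polytopes, each has the form $\sum_v\gamma_v|x\cdot v|$ with pairwise nonparallel $v$. Such a function is convex only if all $\gamma_v\geq0$. We have $S_\bj(\e\bK,\{-v\})=S_\bj(-\e\bK,\{v\})$, so Lemma \ref{atoms} gives $c_{\bj,\delta}\geq0$. Two $n$-dimensional polytopes with no facet of one parallel to a facet of the other give $a,b\geq0$.
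\end{proof}

For $n\geq4$, the proofs of Theorems \ref{C}(ii) and \ref{D} work with $G=SL(n)$.

We close with the $L_p$-Blaschke addition $\#_p$ of Lutwak \cite{Lut93}, which is the addition considered in \cite{LYL}. For $p>1$ and $p\neq n$, it adds the measures $S_p(K,\cdot)=h_K^{1-p}S(K,\cdot)$ of bodies in $\K^n_c\cap\K^n_n$. In this setting there are no translation invariant mixed bodies.

\begin{thm}
Let $n\geq2$, $m\geq1$, $p>1$ and $p\neq n$. There is no continuous, translation invariant, $GL(n)$ covariant $m$-valuation $Z:(\K^n_n)^m\to\langle\K^n_c\cap\K^n_n,\#_p\rangle$.
\end{thm}

\begin{proof}
Suppose that $Z$ exists. For a smooth $p$-homogeneous function $f$ on $\R^n\setminus\{0\}$, put $\mu_f(\bK)=\int f\,dS_p(Z(\bK),\cdot)$, and extend $\mu_f$ by Lemma \ref{extend}. Covariance gives
\[
\mu_{f\circ\phi^t}(\phi\bK)=|\det\phi|\,\mu_f(\bK).
\]
So $\mu_f$ has total degree $n-p$. It is nonzero for $f>0$, so $p$ is an integer by (V1). In particular $p\geq2$.

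Choose a multidegree $\bi$ for which some component $\mu_f^\bi$ is nonzero. Delete the arguments with $i_a=0$, and let $k\leq n-p$ arguments remain. Compose the form $(\alpha_1,\dots,\alpha_k,f)\mapsto T_{\mu_f^\bi}(\alpha_1,\dots,\alpha_k)$ with $\pi R$ in the first $k$ arguments, and with $s\mapsto\int_0^\infty t^{-p-1}s(t\,\cdot)\,dt$ in the last. This gives a nonzero distribution in $k+1<n$ variables, of weight $1$ and with $|\bj|=n-p-k$. Lemma \ref{key} yields $2(n-k-1)\leq2(n-p-k)$, which contradicts $p>1$.
\end{proof}

\end{document}
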